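# Sharp Minimax Rates and the Price of Local Adaptivity in Online Nonparametric Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the minimax regret of adversarial online regression against Hölder functions. The result covers every dimension $d$ and exponent $\alpha$, and is sharp jointly in the horizon $T$, the Hölder constant and the curvature of the losses. At the critical exponent $\alpha=d/2$, the rate is $\sqrt{T\log T}$ for even $d$ and $\sqrt T\log T$ for odd $d$. One deterministic algorithm attains all these rates in polylogarithmic time per round, without knowing the smoothness or the curvature. It also adapts to an unknown partition of the input space into cells of different regularity. For exp-concave losses, this adaptation costs only a constant factor. For convex losses, we prove that a factor $\sqrt{\log\log\log T}$ is unavoidable, and our algorithm pays no more, except possibly at an integer critical exponent. The results extend to Besov classes.

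## 1 Introduction

In online regression, a learner is shown inputs $x_1,x_2,\dots\in\mathcal X\subset\mathbb R^d$ one at a time. It answers $x_t$ with a prediction $\hat y_t$ and then discovers a convex loss $\ell_t$, such as $|\hat y-y_t|$ or $(\hat y-y_t)^2$. The data are arbitrary, and performance is measured by the regret against a competitor $f$:
$$\operatorname{Reg}_T(f)=\sum_{t=1}^T\ell_t(\hat y_t)-\sum_{t=1}^T\ell_t(f(x_t)).\tag{1}$$

A competitor may be flat in one region and rough in another. A learner who knew these regions could run a tuned minimax strategy in each of them, and would suffer the sum of the local minimax regrets. This sum is the natural target for a locally adaptive algorithm. Liautaud, Gaillard and Wintenberger (2025a) approach it within logarithmic factors for Hölder exponents $\alpha\le1$, with about $\sqrt T\log^2T$ operations per round.

In this work we compute the target up to constants and decide whether it can be reached. It can for exp-concave losses. For general convex losses it cannot, and we find the order of the missing factor.

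### 1.1 Related work

#### 1.1.1 Online nonparametric regression

Rakhlin and Sridharan (2014, 2015) obtained the minimax exponents non-constructively, leaving logarithmic gaps in general. Gaillard and Gerchinovitz (2015) and Cesa-Bianchi et al. (2017) gave chaining algorithms for known classes. Zadorozhnyi et al. (2021) showed that kernel ridge regression is optimal on Hölder balls up to a factor $T^\varepsilon$.

At $\alpha=d/2$, chaining gives $\sqrt T\log T$. For Lipschitz functions on the square and independent samples, the matching theorem of Ajtai, Komlós and Tusnády (1984) shows that this estimate loses a factor $\sqrt{\log T}$. Our treatment of the integer critical case uses two ideas from that literature: a Hilbertian relaxation for the upper bound (Bobkov and Ledoux, 2021) and a stopped multiscale construction for the lower bound (see Talagrand, 2014).

#### 1.1.2 Hölder competitors and local adaptivity

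Kuzborskij and Cesa-Bianchi (2020) adapt to local Lipschitz constants by competing with the prunings of a tree. Liautaud et al. (2025a) obtain the optimal exponents by placing a parameter-free chaining tree at each node. Liautaud et al. (2025b) extend this to Besov spaces and local exponents, and theirs is the strongest locally adaptive result we know of. Both papers lose logarithmic factors in their subroutines. We keep their two-tier architecture and change how each tier is trained.

| Reference | Competitors | Local | Gap to the minimax regret | Time per round |
|---|---|---|---|---|
| This paper | Hölder, all $\alpha$ | yes | constant (exp-concave); $\sqrt{\log\log\log T}$, unavoidable (convex) | polylogarithmic |
| This paper | Besov, $\alpha>d/p$ | yes | same | $T^\varepsilon$; polylogarithmic if $p\ge2$ |
| Liautaud et al. (2025b) | Besov, $\alpha>d/p$ | yes | powers of $\log T$ | polynomial |
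| Liautaud et al. (2025a) | Hölder, $\alpha\le1$ | yes | powers of $\log T$ | $\sqrt T\log^2T$ |
| Zadorozhnyi et al. (2021) | known Hölder ball | no | $T^\varepsilon$ | polynomial |

*Table 1: Guarantees of efficient algorithms. Theorem 2 and Corollary 1 give our precise conditions.*

### 1.2 Contributions and outline of the paper

Section 2 trains a chaining tree by Newton steps and obtains global rates with no superfluous logarithm (Theorem 1). Section 3 contains our main result, a locally adaptive bound (Theorem 2), followed by matching lower bounds (Theorem 3) and the Besov extension (Theorem 4). The proofs are in the appendices.

## 2 Minimax regret with chaining trees: a second-order approach

**Setting and notations.** The horizon $T\ge2$ is known, $\mathcal X=[0,1)^d$, and the losses are convex and $1$-Lipschitz on the prediction interval $[-1,1]$. Other scales reduce to this one. We write $\ell_t'(y)\in[-1,1]$ for a subgradient, taken to be $0$ if $y$ minimizes $\ell_t$. Hence $\ell_t'(-1)\le0\le\ell_t'(1)$.

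The losses have *curvature* $\mu\in[0,\frac12]$ if, for all $y,z\in[-1,1]$,
$$\ell_t(y)-\ell_t(z)\le u-\tfrac\mu2u^2,\qquad u=\ell_t'(y)(y-z).$$
All convex losses have curvature $0$, and $\beta$-exp-concave losses have curvature $\frac12\min(\beta,\frac18)$ (Hazan et al., 2007, Lemma 3). Since $|u|\le2$ and $\log(1+v)\ge v-v^2$ for $|v|\le\frac12$, every $\eta\in(0,\frac12]$ satisfies
$$\ell_t(y)-\ell_t(z)-2(\eta-\mu)_+\le u-\tfrac\eta2u^2\le\tfrac2\eta\log\big(1+\tfrac\eta2u\big).\tag{2}$$

Let $\mathcal D_j$ be the set of dyadic cubes of side $2^{-j}$, called *cells of level* $j$. We write $N_Q$ for the number of inputs in $Q$, and $\operatorname{lev}(u)$ for the least integer $j\ge0$ with $2^{jd}\ge u$.

For $\alpha>0$ and $k=\lceil\alpha\rceil-1$, the class $\mathscr C^\alpha(\lambda)$ consists of the functions $f:\mathcal X\to[-1,1]$ whose partial derivatives of order $k$ satisfy $|\partial f(x)-\partial f(x')|\le\lambda\|x-x'\|_\infty^{\alpha-k}$.

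We fix a degree $r\ge1$ and an integer depth $h$ with $\log_2(8T)\le h\le C_0\log T$. All exponents are at most $r$; Section 3 removes this restriction. The constants in $\lesssim,\gtrsim,\asymp$ depend only on $d,r,C_0$ and the exponent. When several exponents occur, we take the worst of their constants.

**The rate.** For $n$ rounds, define
$$\mathcal R_\mu(n,\lambda,\alpha)=\frac{\log(1+\mu\sqrt n)}{\mu}+\min\{n,\mathcal N\},\tag{3}$$
where, with $\Lambda=\log\big(e+\frac n{1+\lambda^2}\big)$,
$$\mathcal N=\begin{cases}\min\Big\{\lambda^{\frac d{2\alpha}}\sqrt n,\ \ \mu^{-1}(\mu^2\lambda^2n)^{\frac d{2\alpha+d}}\Big\}&\text{if }d<2\alpha,\\ \lambda\sqrt{n\Lambda}&\text{if }d=2\alpha,\ \alpha\in\mathbb N,\\ \lambda\sqrt n\,\Lambda&\text{if }d=2\alpha,\ \alpha\notin\mathbb N,\\ \lambda n^{1-\alpha/d}&\text{if }d>2\alpha.\end{cases}$$
For $\mu=0$, the first term of (3) is $\sqrt n$, and the entry of the minimum containing $\mu$ is omitted. We write $\bar{\mathcal R}_\mu$ for the variant that uses $\lambda\sqrt n\,\Lambda$ in both critical cases. Thus $\bar{\mathcal R}=\mathcal R$ unless $\alpha=d/2\in\mathbb N$.

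The rate is nondecreasing in $n$ and nonincreasing in $\mu$. Moreover,
$$\mathcal R_{\mu/2}\le2\mathcal R_\mu,\qquad 2\mathcal R_0(n)\le\mathcal R_0(4n)\lesssim\mathcal R_0(n),\qquad \mathcal R_0(n)\lesssim\mathcal R_\mu(n)\ \text{ if }\mu\sqrt n\le2.\tag{4}$$
For the last property when $d<2\alpha$, treat $\lambda\le1$ and $\lambda>1$ separately, and use $\frac{2d}{2\alpha+d}\ge\frac d{2\alpha}$.

### 2.1 Polynomial chaining tree

We replace the constant nodes of the chaining tree of Liautaud et al. (2025a) by polynomials.

**Definition 1.** A *chaining tree* assigns to each cell $Q$ of level at most $h$ a polynomial $\theta_Q$ of degree at most $r$. It predicts $f_\theta(x)=\sum_{Q\ni x}\theta_Q(x)$.

We identify $\theta_Q$ with its $D=\binom{r+d}d$ coordinates in a basis that is orthonormal for the uniform probability on $Q$. Then $f_\theta(x)=\langle\theta,\phi(x)\rangle$, and the coordinates of $\phi(x)$ are bounded by a constant.

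### 2.2 First algorithm: Newton training of a chaining tree

We use the online Newton step of Hazan et al. (2007), with the input-dependent projection of Luo et al. (2016).

> **Algorithm 1** (rate $\eta$, step sizes $s_Q>0$). Start with $A=\operatorname{diag}(s_Q^{-1}I_D)$ and $b=0$. At round $t$, with $\phi_t=\phi(x_t)$:
>
> 1. Compute $m=\phi_t^\top A^{-1}b$ and $v=\phi_t^\top A^{-1}\phi_t$.
> 2. Predict $y=\max(-1,\min(1,m))$ and let $g=\ell_t'(y)$.
> 3. Add $\eta g^2\phi_t\phi_t^\top$ to $A$, and add $\big(\frac{y-m}v+\eta g^2y-g\big)\phi_t$ to $b$.

**Aggregation subroutine.** We combine predictors by defensive forecasting (Vovk et al., 2005). Let $g_t=\ell_t'(\hat y_t)$. A *test* is a positive process with $W_0=1$ and
$$W_t=W_{t-1}+g_t\,\varphi_t(\hat y_t),$$
where $\varphi_t$ is an affine function known once $x_t$ is seen. Convex combinations of tests are tests. So are products of tests that move on disjoint sets of rounds.

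To *defend* a test, predict a zero of $\varphi_t$ in $[-1,1]$ if there is one. Otherwise predict $-1$ if $\varphi_t>0$ and $1$ if $\varphi_t<0$. In each case $g_t\varphi_t(\hat y_t)\le0$, so $W_T\le1$.

To an expert $\mathcal E$ that predicts $p_t\in[-1,1]$ on some rounds, we associate the test
$$W^\eta[\mathcal E]=\prod_t\Big(1+\frac\eta2g_t(\hat y_t-p_t)\Big),$$
where the product runs over those rounds. This is the Prod potential (Cesa-Bianchi et al., 2007; Koolen and van Erven, 2015). By (2), the regret to $\mathcal E$ over its $n$ rounds is at most
$$\tfrac2\eta\log W^\eta[\mathcal E]+2(\eta-\mu)_+n.\tag{5}$$
Each expert is trained with the subgradients at its own predictions.

**Choice of the step sizes.** Let $K$ be the least integer with $4^K>T$, and let $\eta\in\{2^{-1},\dots,2^{-K}\}$. Consider guesses $\nu=2^a/\eta^2$ of the number of rounds and $R=2^{a'}/\eta$ of the regret, with integers $a,a'\ge0$ and $R\le\nu\le8T$. Put
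$$j_0=\operatorname{lev}(R^2/\nu),\qquad j_1=\operatorname{lev}(\eta R),\qquad J=\operatorname{lev}(\nu),\qquad\omega_i=(1+|i|)^{-2}.$$
Then $j_0,j_1\le J\le h$. Give the cells of level $j$ the step size
$$s_j=\frac R\nu\Big[\omega_{j-j_0}+\omega_{j-j_1}+\omega_{j-J}+\frac{\mathbf 1_{j_0<j\le J}}{J-j_0}+4^{r(j_1-j)}\mathbf 1_{j\le j_1}\Big]+\eta\mathbf 1_{j=0},\tag{6}$$
with $0/0=0$.

The learner $\mathcal A_\eta$ runs Algorithm 1 for every guess. It defends the mixture of their tests $W^\eta$, with weights proportional to $2^{-a-a'}$. The learner $\mathcal A_0$ runs a fresh copy of $\mathcal A_{2^{-k}}$ for $4^k$ rounds, for $k=1,2,\dots$ in turn.

**First result.**

**Theorem 1.** *Let $f\in\mathscr C^\alpha(\lambda)$. If $\eta^{-2}\le n\le4T$, then over at most $n$ rounds $\mathcal A_\eta$ satisfies*
$$\operatorname{Reg}(f)\lesssim\mathcal R_\eta(n,\lambda,\alpha)+(\eta-\mu)_+n.$$
*Over any number $n\le T$ of rounds, $\mathcal A_0$ satisfies $\operatorname{Reg}(f)\lesssim\mathcal R_0(n,\lambda,\alpha)$.*

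The proof is in Appendix A.

**Complexity.** Algorithm 1 needs $O(h)$ arithmetic operations per round, by elimination along the tree as in multiscale Kalman filtering (Chou et al., 1994). Indeed,
$$\min_w\Big\{\tfrac12w^\top Aw-(b+z\phi_t)^\top w\Big\}=-\tfrac12\big(b^\top A^{-1}b+2zm+z^2v\big),$$
so the values at $z=0,\pm1$ determine $m$ and $v$. The objective is $\sum_Q\|w_Q\|^2/(2s_Q)$ plus, for each cell of level $h$, a quadratic function of the restriction of $f_w$ to that cell.

At each visited cell, store the minimum over its subtree as a function of the polynomial contributed by its strict ancestors. Store also the sum of these functions over its children. These are quadratic functions of $D$ variables, and only those on the path of $x_t$ change at round $t$.

## 3 Optimal and locally adaptive regret

**Definition 2.** A *pruning* $P$ of a tree of nested partitions is a partition of $\mathcal X$ obtained from the root by repeatedly replacing a node by its children. Its elements are its *leaves*, and the replaced nodes are its *interior* nodes.

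A *profile* is a dyadic pruning of depth at most $h$, with a pair $(\lambda_Q,\alpha_Q)$ at each leaf. A function has this profile if its restriction to each leaf $Q$, rescaled to the unit cube, belongs to $\mathscr C^{\alpha_Q}(\lambda_Q)$.

A local Hölder constant $L_Q$ on a cube of side $|Q|$ gives $\lambda_Q=L_Q|Q|^{\alpha_Q}$. Jumps between leaves are allowed.

**Locally adaptive algorithm.** Each cell $Q$ of level at most $h$ runs rescaled copies $\mathcal A^Q_\eta$ and $\mathcal A^Q_0$ of the learners above, on the rounds with $x_t\in Q$. Following context-tree weighting (Willems et al., 1995; Helmbold and Schapire, 1997), define
$$W_Q^\eta=\tfrac12W^\eta[\mathcal A_\eta^Q]+\tfrac12W^\eta[\mathcal A_0^Q],\qquad M_Q^\eta=\tfrac12W_Q^\eta+\tfrac12\prod_{Q'\text{ child of }Q}M^\eta_{Q'},\tag{7}$$
with $M_Q^\eta=W_Q^\eta$ at level $h$.

For convex losses, this test yields an overhead $\sqrt{|P|T}$, which can be much larger than $\sum_Q\sqrt{N_Q}$. A second test, constructed in Appendix B, handles such unbalanced prunings.

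**Proposition 1.** *Consider a finite tree of nested partitions of depth $H\ge2$, and let $\sigma=\lceil\log_2\log_2(2H)\rceil$. There is a test $S$, with $O(H\log T)$ operations per round, such that*
$$\Big|\sum_{t=1}^Tg_tu(x_t)\Big|\le C\Big(\sqrt\sigma\sum_{Q\in P}\sqrt{N_Q}+\sqrt T\log_+S_T\Big)$$
*for every pruning $P$ whose root is interior, and every $u:\mathcal X\to[-1,1]$ that is constant on its leaves. The constant $C$ is absolute.*

To pass from constants to polynomials, let $\mathcal V=\{0,\dots,r\}^d/(rd)$. For $v\in\mathcal V$ and $0\le i\le\lceil\log_2T\rceil$, consider the tree with root $\mathcal X$ whose next generations, indexed by $j=0,\dots,2h$, consist of the nonempty sets
$$Q\cap\{x:\lfloor2^{i+j}\langle v,x\rangle\rfloor=z\},\qquad Q\in\mathcal D_j,\ z\in\mathbb Z.\tag{8}$$
Let $S^{v,i}$ be its test.

> **Algorithm 2.** Defend the average of the following three tests:
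>
> 1. the mixture of the $M^\eta_{\mathcal X}$, with weights proportional to $1/\eta$;
> 2. the mixture of the $S^{v,i}$, with weights proportional to $2^{-i}$;
> 3. the test $W^{2^{-K}}[0]$ of the expert that always predicts $0$.

**Complexity.** An input meets $O(\log T)$ cells. Each runs $O(\log^3T)$ chaining trees, at a cost of $O(\log T)$ each. The total is $O(\log^5T)$ operations per round.

**Second result.** Let $\rho_T=\sqrt{\log\log\log(T+100)}$.

**Theorem 2.** *For every profile and every $f$ with this profile, Algorithm 2 satisfies both of the following bounds.*

*(a) If the losses have curvature $\mu\in[0,\frac12]$, then*
$$\operatorname{Reg}_T(f)\lesssim\sum_{Q\in P}\mathcal R_\mu(N_Q,\lambda_Q,\alpha_Q)+\min\Big\{\frac{|P|}\mu,\sqrt{|P|T}\Big\}.$$

*(b) For all convex losses,*
$$\operatorname{Reg}_T(f)\lesssim\rho_T\sum_{Q\in P}\bar{\mathcal R}_0(N_Q,\lambda_Q,\alpha_Q).$$

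The proof is in Appendix C. Part (a) sharpens Theorem 2 of Liautaud et al. (2025a), and extends it to all exponents, which may differ between leaves. Part (b) replaces the powers of $\log T$ in their Corollary 1 for convex losses by $\rho_T$.

No bound on the exponents is needed in advance. One can mix the final tests over $r\le\log\log(T+100)$, with weights proportional to $2^{-r}$. The running time stays polylogarithmic and only the constants change. If the required degree is not in the mixture, then $T$ is bounded in terms of the exponents, and the trivial bound $2T$ suffices.

**Minimax optimality.** Our lower bounds use the losses
$$\ell_t(y)=\tfrac\mu2y^2-\tfrac12\xi_ty,\qquad\xi_t\in\{-1,1\},\tag{9}$$
which are $1$-Lipschitz and have curvature $\mu$. Up to scaling and additive constants, they are the absolute loss for $\mu=0$ and the square loss for $\mu=\frac12$.

**Theorem 3.** *(a) Fix $\mu$, a profile, and counts $N_Q$ summing to $T$. There are inputs with these counts and a distribution of signs in (9) such that every algorithm, even one told all of this, satisfies*
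$$\mathbb E\sup_f\operatorname{Reg}_T(f)\gtrsim\sum_{Q\in P}\mathcal R_\mu(N_Q,\lambda_Q,\alpha_Q).$$
*The supremum is over the functions with this profile.*

*(b) Let $\mu=0$ and let $T$ be large. There are random inputs and signs, a random dyadic pruning $P$ of depth at most $\frac1d\log_2T$, and a random $f:\mathcal X\to[-1,1]$ constant on its leaves, with the following properties. One always has $\sum_{Q\in P}\sqrt{\max(N_Q,1)}\le3\sqrt T$, and every algorithm satisfies*
$$\mathbb E\operatorname{Reg}_T(f)\gtrsim\rho_T\sqrt T.$$

The proof is in Appendix D. Since $\bar{\mathcal R}_0(n,0,\alpha)=\sqrt n$, part (b) shows that no algorithm can improve the order of the factor $\rho_T$ in Theorem 2(b).

**Corollary 1.** *Algorithm 2 is within a constant factor of the minimax regret of a learner who knows the profile, the counts and $\mu$, in each of the following cases.*

1. *The pruning is $\{\mathcal X\}$. In particular, the minimax regret against $\mathscr C^\alpha(\lambda)$ is of order $\mathcal R_\mu(T,\lambda,\alpha)$, uniformly in $T,\lambda,\mu$.*
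2. *The curvature $\mu>0$ is fixed and every leaf is visited. The factor then also depends on $\mu$.*
3. *Every leaf has $N_Q\gtrsim\min\{\mu^{-2},T/|P|\}$.*

Indeed, $\mathcal R_\mu(n,\lambda,\alpha)\gtrsim\min\{\sqrt n,1/\mu\}$, so in these cases the sum absorbs the last term of Theorem 2(a).

For example, the minimax regret against $1$-Lipschitz functions with the square loss is of order $T^{1/3}$ for $d=1$, $\sqrt{T\log T}$ for $d=2$, and $T^{1-1/d}$ for $d\ge3$.

**Besov competitors.** Let $E_Q$ be the uniform distance on $Q$ from $f$ to the polynomials of degree at most $r$. For $1\le p<\infty$ and $d/p<\alpha\le r$, let $\mathscr B_p^\alpha(\lambda)$ consist of the functions $f:\mathcal X\to[-1,1]$ with
$$\sum_{Q\in\mathcal D_j}E_Q^p\le\lambda^p\,2^{-j(\alpha p-d)}\qquad\text{for all }j\ge0.\tag{10}$$
Every $f\in B^\alpha_{p,q}$ satisfies (10), with $\lambda$ a constant multiple of its norm (Appendix E). The case $p=\infty$ follows by inclusion.

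**Theorem 4.** *Fix $\varepsilon>0$, and suppose $h(\alpha-d/p)\ge\alpha\operatorname{lev}(8T)$ for each pair $(\alpha,p)$ considered. The learners $\mathcal A_\eta$ can be enlarged so that Algorithm 2 takes $O(T^\varepsilon)$ operations per round, and Theorems 1 and 2 hold with $\mathscr B_p^\alpha$ and $\bar{\mathcal R}$ in place of $\mathscr C^\alpha$ and $\mathcal R$. Theorem 3(a) holds with the same replacements.*

*The index $p$ may vary between leaves, and the constants also depend on $p$ and $\varepsilon$. No enlargement is needed if every $p$ is at least $2$.*

## 4 Conclusion and perspectives

Local adaptivity costs a constant factor under exp-concavity, and a factor of order $\sqrt{\log\log\log T}$ under convexity alone. Two questions remain open, both for unbalanced prunings. We have not proved Theorem 2(b) with $\mathcal R$ in place of $\bar{\mathcal R}$ when $\alpha_Q=d/2\in\mathbb N$. We have also not determined how the price of adaptation passes from $1$ to $\rho_T$ as $\mu$ tends to $0$ with $T$. On the computational side, we do not know whether polylogarithmic time suffices for the sharp Besov rate when $p<2$.

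## References

- M. Ajtai, J. Komlós, G. Tusnády. On optimal matchings. *Combinatorica*, 1984.
- M. Birman, M. Solomyak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. *Mat. Sbornik*, 1967.
- S. Bobkov, M. Ledoux. A simple Fourier analytic proof of the AKT optimal matching theorem. *Ann. Appl. Probab.*, 2021.
- N. Cesa-Bianchi, P. Gaillard, C. Gentile, S. Gerchinovitz. Algorithmic chaining and the role of partial feedback in online nonparametric learning. *COLT*, 2017.
- N. Cesa-Bianchi, Y. Mansour, G. Stoltz. Improved second-order bounds for prediction with expert advice. *Machine Learning*, 2007.
- K. Chou, A. Willsky, A. Benveniste. Multiscale recursive estimation, data fusion, and regularization. *IEEE Trans. Automat. Control*, 1994.
- R. DeVore, V. Popov. Interpolation of Besov spaces. *Trans. AMS*, 1988.
- P. Gaillard, S. Gerchinovitz. A chaining algorithm for online nonparametric regression. *COLT*, 2015.
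- R. Gill, B. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli*, 1995.
- E. Hazan, A. Agarwal, S. Kale. Logarithmic regret algorithms for online convex optimization. *Machine Learning*, 2007.
- D. Helmbold, R. Schapire. Predicting nearly as well as the best pruning of a decision tree. *Machine Learning*, 1997.
- W. Koolen, T. van Erven. Second-order quantile methods for experts and combinatorial games. *COLT*, 2015.
- I. Kuzborskij, N. Cesa-Bianchi. Locally-adaptive nonparametric online learning. *NeurIPS*, 2020.
- P. Liautaud, P. Gaillard, O. Wintenberger. Minimax-optimal and locally-adaptive online nonparametric regression. *ALT*, 2025a. arXiv:2410.03363.
- P. Liautaud, P. Gaillard, O. Wintenberger. Minimax adaptive online nonparametric regression over Besov spaces. arXiv:2505.19741, 2025b.
- N. Littlestone. Learning quickly when irrelevant attributes abound. *Machine Learning*, 1988.
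- H. Luo, A. Agarwal, N. Cesa-Bianchi, J. Langford. Efficient second order online learning by sketching. *NeurIPS*, 2016.
- A. Rakhlin, K. Sridharan. Online non-parametric regression. *COLT*, 2014.
- A. Rakhlin, K. Sridharan. Online nonparametric regression with general loss functions. arXiv:1501.06598, 2015.
- D. Sleator, R. Tarjan. A data structure for dynamic trees. *J. Comput. System Sci.*, 1983.
- E. Stein. *Singular Integrals and Differentiability Properties of Functions*. Princeton, 1970.
- M. Talagrand. *Upper and Lower Bounds for Stochastic Processes*. Springer, 2014.
- V. Vovk, A. Takemura, G. Shafer. Defensive forecasting. *AISTATS*, 2005.
- F. Willems, Y. Shtarkov, T. Tjalkens. The context-tree weighting method: basic properties. *IEEE Trans. Inform. Theory*, 1995.
- O. Zadorozhnyi, P. Gaillard, S. Gerchinovitz, A. Rudi. Online nonparametric regression with Sobolev kernels. arXiv:2102.03594, 2021.

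## Appendix A. Proof of Theorem 1

**Step 1: Regret of one tree.** Suppose $|f|\le1$ and $\|f-f_\theta\|_\infty\le\delta$. We show that, over at most $n$ rounds, Algorithm 1 satisfies
$$\operatorname{Reg}(f)\lesssim\sum_Q\frac{\|\theta_Q\|^2}{s_Q}+\frac1\eta\sum_Q\log(1+\eta s_QN_Q)+n\delta+(\eta-\mu)_+n.\tag{11}$$
After dividing $\theta$ by $1+\delta$, we have $|f_\theta|\le1$ and an error of at most $2\delta$.

Let $A_t,b_t$ be the values after round $t$, and set
$$\tilde w_t=A_{t-1}^{-1}b_{t-1},\qquad w_t=\tilde w_t+\tfrac{y-m}vA_{t-1}^{-1}\phi_t.$$
Then $w_t$ is the projection of $\tilde w_t$, in the $A_{t-1}$-norm, onto $\{w:|\langle w,\phi_t\rangle|\le1\}$. This set contains $\theta$. Also $y=\langle w_t,\phi_t\rangle$, and the update gives $\tilde w_{t+1}=w_t-gA_t^{-1}\phi_t$.

With $u_t=g(y-f_\theta(x_t))$, expanding the square gives
$$\|\tilde w_{t+1}-\theta\|_{A_t}^2\le\|\tilde w_t-\theta\|_{A_{t-1}}^2+\eta u_t^2-2u_t+g^2\phi_t^\top A_t^{-1}\phi_t.$$
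The last term equals $\eta^{-1}(1-\det A_{t-1}/\det A_t)$, which is at most $\eta^{-1}\log(\det A_t/\det A_{t-1})$. Sum over $t$, bound the final determinant by the product of its diagonal entries (Hadamard's inequality), and apply (2). This proves (11).

**Step 2: Choice of the guess.** Take $\nu\in[n,2n)$, and the least $R=2^{a'}/\eta$ with $R\ge\mathcal R_\eta(n,\lambda,\alpha)$. Since $\eta\sqrt n\ge1$, we have $R\le2\mathcal R_\eta$. If $R>n$, the trivial bound $2n$ suffices. So assume $R\le n$, which implies $\mathcal N\le R$.

By (5), the regret of $\mathcal A_\eta$ to this tree is at most $2(\eta-\mu)_+n$ plus a multiple of $(1+a+a')/\eta\lesssim R$.

For the second sum in (11), we use the subadditivity of $\log(1+\cdot)$ and treat the terms of (6) separately. The first four sum to $O(R/\nu)$ over the levels, so they contribute $O(R)$. The last contributes $\eta^{-1}\log(1+\eta^2n)\lesssim R$. By concavity, and because $\eta R\le2^{j_1d}\le2^d\eta R$, the fifth contributes at most
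$$\frac1\eta\sum_{j\le j_1}2^{jd}\log\big(1+2^{(2r+d)(j_1-j)}\big)\lesssim R.$$

**Step 3: The comparator.** Let $\Pi_j$ be the $L^2$ projection onto piecewise polynomials of degree at most $r$ on $\mathcal D_j$. These projections are uniformly bounded on $L^\infty$. Taylor's formula therefore gives $\|f-\Pi_jf\|_\infty\lesssim\lambda2^{-j\alpha}$.

Let $\theta$ represent $\Pi_{j_0}f$ at level $j_0$ and $\Pi_jf-\Pi_{j-1}f$ at the levels $j_0<j\le J$, and let it vanish elsewhere. Put
$$e_j=\sum_{Q\in\mathcal D_j}\|\theta_Q\|^2,\qquad V_j=\nu\lambda^22^{j(d-2\alpha)}.$$
We have $e_{j_0}\le2^{j_0d}$. If $j_0=0$, then $e_0/s_0\le1/\eta\le R$. Otherwise $2^{j_0d}\le2^dR^2/\nu$, and $e_{j_0}/s_{j_0}\le2^dR$.

For $j_0<j\le J$, we have $e_j\le2^{jd}\|f-\Pi_{j-1}f\|_2^2$, so $\nu e_j\lesssim V_j$. The approximation error satisfies $(n\delta)^2\lesssim V_J$. It remains to prove
$$V_J\lesssim R^2\qquad\text{and}\qquad\Sigma:=\sum_{j_0<j\le J}e_j/s_j\lesssim R.\tag{12}$$

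*Case 1: $d>2\alpha$.* The sequence $V_j$ increases geometrically, and $V_J\asymp\mathcal N^2\le R^2$. The term $\omega_{j-J}$ of (6) gives $\Sigma\lesssim V_J/R$.

*Case 2: $d<2\alpha$.* Now $V_j$ decreases geometrically. If $\lambda^{d/2\alpha}\sqrt n\le R$, then
$$V_{j_0}\le\nu\lambda^2(R^2/\nu)^{1-2\alpha/d}\lesssim R^2,$$
and the term $\omega_{j-j_0}$ gives (12).

Otherwise $(\eta R)^{1+2\alpha/d}\ge\eta^2\lambda^2n$, so $V_{j_1}\le\nu\lambda^2(\eta R)^{1-2\alpha/d}\le2R^2$. For $j>j_1$ we use the term $\omega_{j-j_1}$. For $j\le j_1$ we use the fifth term, together with $4^{-r(j_1-j)}V_j\le2^{-d(j_1-j)}V_{j_1}$.

*Case 3: $d=2\alpha$.* Here $V_j=\nu\lambda^2\le2R^2$. Since $2^{j_0d}\ge\max(1,\lambda^2/2)$, we have $J-j_0\lesssim\Lambda$. The fourth term of (6) gives
$$\Sigma\lesssim\frac{n\Lambda}R\sum_{j_0<j\le J}e_j.$$
The last sum is $O(\lambda^2\Lambda)$, which proves (12) for $\alpha\notin\mathbb N$.

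For $\alpha\in\mathbb N$, we show that the sum is $O(\lambda^2)$. Subtracting a Taylor polynomial leaves $f-\Pi_jf$ unchanged and makes the Sobolev $H^\alpha$ norm of $f$ at most $C\lambda$. The result extends to $F\in H^\alpha(\mathbb R^d)$ with norm $O(\lambda)$ (Stein, 1970, Chapter VI).

Let $F_j$ be the part of $F$ with frequencies $|\zeta|\le2^j$. As $r\ge\alpha$, the Bramble–Hilbert lemma gives
$$\|F_j-\Pi_jF_j\|_{L^2(\mathcal X)}\lesssim2^{-j(\alpha+1)}\|\nabla^{\alpha+1}F_j\|_2.$$
Since $I-\Pi_j$ is an $L^2$ contraction, Plancherel's identity yields
$$\sum_{j\ge0}4^{j\alpha}\|f-\Pi_jf\|_2^2\lesssim\int|\hat F|^2\sum_{j\ge0}4^{j\alpha}\min\big\{1,(2^{-j}|\zeta|)^{2\alpha+2}\big\}\,d\zeta\lesssim\int|\hat F|^2|\zeta|^{2\alpha}d\zeta\lesssim\lambda^2.$$
As $4^{j\alpha}=2^{jd}$, this proves (12), and with it the first assertion.

**Step 4: The learner $\mathcal A_0$.** By the first assertion, epoch $k$ costs $O(\mathcal R_0(4^k))$. Every epoch that starts within $n$ rounds has $4^k\le4n$. By (4), the total is $O(\mathcal R_0(n))$. ∎

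## Appendix B. Proof of Proposition 1

We use an online variant of the heavy-path decomposition of Sleator and Tarjan (1983), with one decomposition for each scale of counts.

**Step 1: Construction of the test.** At time $t$, a node is *$k$-heavy* if it is the root or contains at least $4^k$ of $x_1,\dots,x_t$. The first child of a node to become $k$-heavy is its *$k$-heir*. A $k$-heavy node that is not a $k$-heir is a *$k$-head*. In particular, the root is a head from time $0$. These statuses are permanent.

Let $v_k(t)$ be the deepest $k$-head containing $x_t$ at time $t$. Fix $0\le k\le K$, and put
$$m=k+\sigma,\qquad q=4^{-\sigma},\qquad\pi=\frac1{4H},\qquad\beta=\min\{\tfrac12,2^{-k}\sqrt\sigma\}.$$

A *block* is a class of rounds with the same pair $(v_k(t),v_{k+1}(t))$. At its first round $t$, a block is *attached* to the deepest $m$-heavy node containing $x_t$. For a block $B$ and a node $v$, let
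$$W_B=\frac12\sum_\pm\prod_{t\in B}(1\pm\beta g_t),\qquad U_v=\prod_{B\text{ attached to }v}(1-q+qW_B),$$
$$M_v=\pi+U_v\Big[(1-2\pi)M_{m\text{-heir of }v}+\pi\prod_{v'\text{ child of }v}M_{v'}\Big].$$
A missing heir has $M=1$. A node also has $M=1$ until it becomes $m$-heavy, so naming an heir changes no value.

Call the value at the root $M^{(k)}$. It starts at $1$ and is affine in each $W_B$. Exactly one block moves at each round, and it is known once $x_t$ is seen. Hence $M^{(k)}$ is a test, and updating it involves one path of the tree.

Let $S$ be the mixture of the $M^{(k)}$, with weights proportional to $2^k$.

**Step 2: Decomposition of $u$.** Fix $P$ and $u$. Call round $t$ *$i$-early* if the leaf of $x_t$ contains fewer than $4^i$ of $x_1,\dots,x_t$. The number of $i$-early rounds is at most
$$n_i:=\sum_{Q\in P}\min(N_Q,4^i),\qquad\text{and}\qquad\sum_{i\ge0}2^{-i}n_i\le4\sum_{Q\in P}\sqrt{N_Q}.\tag{13}$$

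Starting from a $k$-head, follow the $k$-heirs at time $T$ as far as possible. Label the head with the value of $u$ at a fixed point of the last node. Let $u_t^k$ be the label of $v_k(t)$ for $k\le K$, and let $u_t^{K+1}=0$.

The path from $v_k(t)$ passes through the deepest $k$-heavy node containing $x_t$ at time $t$. If $t$ is not $k$-early, that node lies within the leaf of $x_t$, so $u_t^k=u(x_t)$. No round is $0$-early, and therefore
$$u(x_t)=\sum_{k=0}^K\big(u_t^k-u_t^{k+1}\big).$$

The $k$-th difference is bounded by $2$ and is constant on each block of scale $k$. Call a block *active* if this constant is nonzero. All rounds of an active block are $(k+1)$-early. This also holds for $k=K$, where every round is $(K+1)$-early. With $G_B=\sum_{t\in B}g_t$, we obtain
$$\Big|\sum_tg_tu(x_t)\Big|\le2\sum_{k=0}^KZ_k,\qquad Z_k=\sum_{B\text{ active at scale }k}|G_B|.\tag{14}$$

**Step 3: Counting blocks.** We show that, for $i>k$, the $i$-early rounds meet $O(n_i4^{-k})$ blocks of scale $k$.

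Let $\mathcal U$ be the subtree formed by the root and the nodes that contain the inputs of at least $4^k$ $i$-early rounds. Its terminal nodes are disjoint, and $n_i\ge\min(T,4^i)\ge4^{k-1}$. So it has at most $4n_i4^{-k}$ terminal nodes. Let $Y$ consist of the root and the nodes of $\mathcal U$ that have a sibling in $\mathcal U$. Then $|Y|\le8n_i4^{-k}$.

Let $t$ be $i$-early, and let $v$ be a node that is $k$-heavy at time $t$ and whose parent contains $x_t$. We check that $v\in\mathcal U$.

- If the parent is at or below the leaf of $x_t$, all rounds spent in $v$ up to time $t$ are $i$-early.
- Otherwise $v$ is a union of leaves, and it receives at least $\min(N_v,4^i-1)\ge4^k$ $i$-early rounds.

A head other than the root has a sibling that became heavy before it. Applying the observation to both shows that $v=v_k(t)$ and $w=v_{k+1}(t)$ belong to $Y$. The pair $(v,w)$ is of one of three kinds.

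1. *The node $w$ is at or below $v$.* All ancestors of $w$ are already $k$-heavy, so their statuses are final. Thus $v$ is the deepest $k$-head at or above $w$, and is determined by $w$.
2. *The node $v$ is strictly below $w$, and $w$ became a $(k+1)$-head no later than $v$ became a $k$-head.* Then $w$ was the deepest $(k+1)$-head above $v$ at the latter time, and is determined by $v$.
3. *The node $v$ is strictly below $w$ and became a head first.* When $w$ became $(k+1)$-heavy, it contained exactly $4^{k+1}$ inputs. The paths of $k$-heirs from distinct $k$-heads end in disjoint $k$-heavy nodes. So there are at most four choices of $v$ for each $w$.

There are therefore at most $6|Y|$ pairs, as required.

**Step 4: Lower bound on the test.** Consider the subtree of those interior nodes and leaves of $P$ that are $m$-heavy at time $T$. In the recursion for $M_v$, keep only one term at each of its nodes:

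- at a leaf of $P$, the constant $\pi$;
- at an interior node with at least two heavy children, the product term;
- at any other interior node, the heir term.

Unless this subtree is the root alone, it has at most $n_m4^{-m}$ terminal nodes. Each accounts for at most two factors $\pi$ and $H$ factors $1-2\pi$. Since $\log(4H)\lesssim2^\sigma$,
$$\log M_T^{(k)}\ge\sum_{v\text{ interior}}\log U_v-C\big(2^\sigma n_m4^{-m}+1\big).$$

A block is attached to an interior node exactly when its first round is $m$-early. By Step 3 there are $O(n_m4^{-k})$ such blocks. They include all active blocks, of which there are $O(n_{k+1}4^{-k})$.

Bound the factor of an inactive block below by $1-q$. These factors cost $O(qn_m4^{-k})=O(n_m4^{-m})$ in the logarithm. Bound the factor of an active block below by $qW_B\ge\frac q2\exp(\beta|G_B|-\beta^2|B|)$. The active blocks contain at most $n_{k+1}$ rounds, so
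$$\log M_T^{(k)}\ge\beta Z_k-\beta^2n_{k+1}-C\big(\sigma n_{k+1}4^{-k}+2^\sigma n_m4^{-m}+1\big).$$

**Step 5: Conclusion.** If $\beta=2^{-k}\sqrt\sigma$, the last inequality gives
$$Z_k\lesssim\sqrt\sigma\,2^{-k}n_{k+1}+2^{-(k+\sigma)}n_{k+\sigma}+2^k\big(1+\log_+M_T^{(k)}\big).$$
Otherwise $2^{-k}\sqrt\sigma>\frac12$, and the same bound follows from $Z_k\le n_{k+1}$.

Finally, $M_T^{(k)}\le2^{K+1-k}S_T$ and $2^K\le2\sqrt T\le2\sum_Q\sqrt{N_Q}$. Summing over $k$ with (13) and (14) proves the proposition. ∎

## Appendix C. Proof of Theorem 2

Each of the three tests of Algorithm 2 ends with value at most $3$.

**Step 1: Proof of (a).** If $|P|>T/4$, the trivial bound $2T$ suffices. Otherwise put $\eta_*=\max\{\mu,\sqrt{|P|/T}\}\in(2^{-K},\frac12]$, and choose the rate $\eta\in(\eta_*/2,\eta_*]$. Then
$$(\eta-\mu)_+T\le\frac{|P|}{\eta_*}=\min\Big\{\frac{|P|}\mu,\sqrt{|P|T}\Big\}.$$

At a leaf $Q$, select $\mathcal E_Q=\mathcal A_\eta^Q$ if $N_Q\ge\eta^{-2}$, and $\mathcal E_Q=\mathcal A_0^Q$ otherwise. In the second case $\mu\sqrt{N_Q}\le2$. Theorem 1 and (4) show that, in both cases, the regret of $\mathcal E_Q$ on $Q$ is at most a multiple of
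$$\mathcal R_\mu(N_Q,\lambda_Q,\alpha_Q)+(\eta-\mu)_+N_Q.$$

The pruning has at most $2|P|$ nodes, so (7) gives $M_{\mathcal X}^\eta\ge8^{-|P|}\prod_{Q\in P}W^\eta[\mathcal E_Q]$. The weight of $\eta$ is at least $1/(4\eta\sqrt T)$. By (5), the regret of Algorithm 2 to the selected learners is at most
$$\frac2\eta\Big(|P|\log8+\log(12\eta\sqrt T)\Big)+2(\eta-\mu)_+T.$$
By subadditivity,
$$\frac{\log(1+\eta\sqrt T)}\eta\le\sum_{Q\in P}\frac{\log(1+\eta\sqrt{N_Q})}\eta\le2\sum_{Q\in P}\mathcal R_\mu(N_Q,\lambda_Q,\alpha_Q).$$
Adding the two regrets proves (a).

**Step 2: Piecewise polynomials.** Let $P'$ be a dyadic pruning of depth at most $2h$. Let $u$ be bounded by $1$ and equal to a polynomial of degree at most $r$ on each leaf. We show that
$$\Big|\sum_tg_tu(x_t)\Big|\lesssim\rho_T\sum_{Q\in P'}\sqrt{N_Q}.\tag{15}$$

The powers $\langle v,x\rangle^k$, with $v\in\mathcal V$ and $k\le r$, span the polynomials of degree at most $r$. Indeed, a linear form that annihilates them gives, for each $k$, a polynomial in $v$ of degree at most $r$ that vanishes on the grid $\mathcal V$, hence identically.

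By equivalence of norms and scaling, $u=\sum_{v\in\mathcal V}u_v$, where on a leaf of level $j$ the function $u_v$ is a $C$-bounded, $C$-Lipschitz function of $2^j\langle v,x\rangle$.

The sets (8) cut each leaf into at most $2^i+1$ pieces, on which $u_v$ oscillates by $O(2^{-i})$. These pieces form a pruning of the tree of $S^{v,i}$, and they are nested as $i$ grows. Freezing $u_v$ on the pieces and telescoping writes it, up to a uniform error $O(1/T)$, as a sum over $i$ of piecewise constant functions of size $O(2^{-i})$.

Since $S_T^{v,i}\lesssim2^i$, Proposition 1 and the Cauchy–Schwarz inequality bound the left side of (15) by a multiple of
$$1+\sum_{i\ge0}2^{-i}\Big(\rho_T2^{i/2}\sum_{Q\in P'}\sqrt{N_Q}+(1+i)\sqrt T\Big).$$
This proves (15).

**Step 3: Proof of (b).** By convexity, $\operatorname{Reg}_T(f)\le\sum_tg_t\hat y_t-\sum_tg_tf(x_t)$. The third test and (2) give $\sum_tg_t\hat y_t\lesssim\sqrt T$.

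We define approximations $f_i$ leaf by leaf, with $f_{-1}=0$. Consider a leaf with parameters $(n,\lambda,\alpha)$, and put $\delta=\lambda2^{-\alpha\operatorname{lev}(n)}$. If $n=0$ or $\delta\ge1$, take $f_i=0$ there. The total error on this leaf is then at most $n\le\bar{\mathcal R}_0(n,\lambda,\alpha)$.

Otherwise let $\epsilon_i=\max(2^{-i},\delta)$. Refine the leaf by the least number $j$ of levels with $\lambda2^{-j\alpha}\le\epsilon_i$, and take $f_i=\Pi_jf$. This uses at most $h$ levels and $O\big(1+\min\{n,(2^i\lambda)^{d/\alpha}\}\big)$ cells, and the error is $O(\epsilon_i)$. The refinements are nested. The difference $f_i-f_{i-1}$ is $O(2^{-i})$, because it vanishes once $\epsilon_{i-1}=\delta$.

Apply (15) to each difference, for $0\le i\le\lceil\log_2T\rceil$. By the Cauchy–Schwarz inequality, the leaf contributes at most a multiple of
$$\rho_T\sum_{i\ge0}2^{-i}\sqrt{n\big(1+\min\{n,(2^i\lambda)^{d/\alpha}\}\big)}.$$
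The sum is always $O(n)$. It is also $O(\sqrt n)$ plus the following term.

- If $d<2\alpha$, the terms decay geometrically and give $O(\lambda^{d/2\alpha}\sqrt n)$.
- If $d>2\alpha$, they decay on both sides of $2^i\lambda=n^{\alpha/d}$ and give $O(\lambda n^{1-\alpha/d})$.
- If $d=2\alpha$, there are $O(\Lambda)$ indices with $1\le2^i\lambda\le\sqrt n$, each giving $O(\lambda\sqrt n)$. The later indices give $O(\lambda\sqrt n)$ in total.

So the leaf contributes $O(\rho_T\bar{\mathcal R}_0)$.

The last approximation leaves a total error $O(n\delta+n/T)$ on the leaf. We have $n\delta\le\min\{n,\lambda n^{1-\alpha/d}\}$. If $d<2\alpha$, we also have $n\delta\le n\delta^{d/2\alpha}\le\lambda^{d/2\alpha}\sqrt n$. This error is therefore $O(\bar{\mathcal R}_0)$, and summing over the leaves proves (b). ∎

## Appendix D. Proof of Theorem 3

For (a), we use independent signs in different leaves. The supremum splits over the leaves, so it suffices to treat the unit cube with $n\ge1$ rounds. It also suffices to obtain each of the two terms of (3) separately.

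Let $J$ be the largest integer with $2^{Jd}\le n$. Put one input at the center of each cell of level $J$, and the remaining inputs at the origin.

If the signs are independent and uniform, the learner's expected loss is nonnegative. The expected regret is then at least
$$\frac12\mathbb E\sup_f\sum_t\big(\xi_tf(x_t)-\mu f(x_t)^2\big).\tag{16}$$
We use Khintchine's inequality in the form $\mathbb E|\sum_ta_t\xi_t|\ge\|a\|_2/\sqrt3$.

**Step 1: The parametric term.** In (16), the two constants $\pm\min\{1,1/(4\mu\sqrt n)\}$ give a multiple of $\min\{\sqrt n,1/\mu\}$. This suffices if $\mu\sqrt n\le1$.

Otherwise draw $c\in[-\frac12,\frac12]$ with density $2\cos^2(\pi c)$, whose Fisher information is $4\pi^2$. Given $c$, draw independent signs with mean $2\mu c$. The expected excess loss of $y$ over $c$ is $\frac\mu2(y-c)^2$, and each sign has Fisher information at most $6\mu^2$.

The van Trees inequality (Gill and Levit, 1995) bounds the Bayes squared error below by the inverse of the sum of the prior and expected data informations. The expected regret is thus at least
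$$\frac\mu2\sum_{t=1}^n\frac1{4\pi^2+6\mu^2(t-1)}\gtrsim\frac{\log(1+\mu\sqrt n)}\mu.$$

**Step 2: One level of bumps.** From now on the signs are uniform. Fix a smooth function $\psi$ with values in $[0,1]$, compactly supported in $(0,1)^d$ and equal to $1$ on $[\frac14,\frac34]^d$. Let $\psi_Q$ be its copy on $Q$, and $Z_Q=\sum_t\xi_t\psi_Q(x_t)$. For $j\le J$,
$$\mathbb E\sum_{Q\in\mathcal D_j}|Z_Q|\gtrsim\sqrt{n2^{jd}},\qquad\mathbb E\sum_{Q\in\mathcal D_j}Z_Q^2\le n.\tag{17}$$

Let $m=2^{jd}$, and take $f=a\sum_{Q\in\mathcal D_j}\operatorname{sign}(Z_Q)\psi_Q$, where $a$ is a small multiple of $\min\{1,\lambda m^{-\alpha/d},\sqrt{m/n}/\mu\}$. Then $f\in\mathscr C^\alpha(\lambda)$, and (16) is at least a multiple of
$$\min\big\{\sqrt{nm},\ \lambda m^{-\alpha/d}\sqrt{nm},\ m/\mu\big\}.$$
By rounding, this holds for every real $m\in[1,n]$.

The choice $m=n$ settles the case $d>2\alpha$. It also settles $d=2\alpha$ when $n/(1+\lambda^2)$ is bounded.

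For $d<2\alpha$, let $m_*=\max\{\lambda^{d/\alpha},(\mu^2\lambda^2n)^{d/(2\alpha+d)}\}$.

- If $1\le m_*\le n$, the minimum at $m=m_*$ equals $\mathcal N$.
- If $m_*>n$, then $\lambda\ge n^{\alpha/d}$, and $m=n$ gives $n$.
- If $m_*<1$, then $\mathcal N\le\min\{\sqrt n,1/\mu\}$, and Step 1 suffices.

**Step 3: The critical exponent.** Let $d=2\alpha$, with $n/(1+\lambda^2)$ large. Put $j_*=\operatorname{lev}((1+\lambda)\sqrt n)$ and $H=J-j_*$, so that $H\asymp\Lambda$. Consider
$$f=\epsilon\lambda\sum_{j_*<j\le J}\ \sum_{Q\in\mathcal D_j}2^{-j\alpha}c_Q\psi_Q,\qquad c_Q\in\{0,\operatorname{sign}Z_Q\}.\tag{18}$$
We have $\|f\|_\infty^2\lesssim\epsilon^2\lambda/\sqrt n$. For small $\epsilon$, it follows that $|f|\le1$, and the quadratic part of (16) is $O(\epsilon^2\lambda\sqrt n)$.

Suppose that $f\in\mathscr C^\alpha(\lambda)$, and that the first bound of (17) still holds when restricted to the cells with $c_Q\ne0$. Then (16) is at least a multiple of $\epsilon\lambda\sqrt n\,H$. We check these two conditions for a constant $\epsilon$ if $\alpha\notin\mathbb N$, and for $\epsilon\asymp H^{-1/2}$ if $\alpha\in\mathbb N$.

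*Case 1: $\alpha\notin\mathbb N$.* Take $c_Q=\operatorname{sign}Z_Q$ for all $Q$. The derivatives of order $\alpha-\frac12$ of the level-$j$ term vary between $x$ and $x'$ by at most $C\epsilon\lambda2^{-j/2}\min\{1,2^j\|x-x'\|_\infty\}$. The sum over $j$ is $O(\epsilon\lambda\|x-x'\|_\infty^{1/2})$. So a small constant $\epsilon$ works.

*Case 2: $\alpha\in\mathbb N$.* Take $\epsilon=c/\sqrt H$, with $c$ small. Let $G_j$ be the vector of derivatives of order $\alpha$ of the part of $f/\lambda$ with levels at most $j$. Choose the coefficients level by level. Call $Q\in\mathcal D_j$ *blocked* if $\sup_Q\|G_{j-1}\|_1>\frac12$. Set $c_Q=0$ on blocked cells and $c_Q=\operatorname{sign}Z_Q$ on the others.

Each increment $G_j-G_{j-1}$ is bounded by $C\epsilon$. By induction, $\|G_j\|_1\le\frac12+C\epsilon\le1$ everywhere, so $f\in\mathscr C^\alpha(\lambda)$.

The increment at level $j$ is also $C\epsilon2^j$-Lipschitz, and it has mean zero on each cell of level $j$. So the increments at levels $i$ and $j$ have $L^2$ inner product $O(\epsilon^22^{-|i-j|})$, whatever the coefficients. Hence $\int\|G_j\|_1^2\lesssim\epsilon^2H=c^2$.

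On a cell of level $j$, the function $G_{j-1}$ oscillates by $O(\epsilon)$. Thus $\|G_{j-1}\|_1\ge\frac14$ throughout a blocked cell, and at most $Cc^22^{jd}$ cells of level $j$ are blocked. By the Cauchy–Schwarz inequality and (17), they remove at most $Cc\sqrt{n2^{jd}}$ from the first expectation in (17). Taking $c$ small completes the proof of (a).

**Step 4: Proof of (b).** The adversary keeps the batches of signs that are unusually unbalanced, and hides all the others in a single leaf. The nested intervals below are those of the classical lower bound for thresholds (Littlestone, 1988).

Let $h_0=\lfloor\frac1d\log_2T\rfloor$, let $m$ be the largest integer with $(m+1)^m\le h_0$, and let $n=\lfloor T/m^2\rfloor$. Then $\log m\asymp\rho_T^2$.

A *batch at position* $i$ consists of $n$ rounds with input $z_i=(2^{-i},0,\dots,0)$ and fresh uniform signs. It *succeeds* if the sum of its signs has absolute value at least $\sqrt{n\log m}$. By the Berry–Esseen theorem, this has probability at least $1/m$ for large $T$.

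There are $m$ phases, and the first starts with the interval $(a,b)=(0,(m+1)^m)$. In each phase, put $w=(b-a)/(m+1)$ and play batches at the positions $b-w,b-2w,\dots,b-mw$, stopping at the first success. Keep the last batch played. If its position is $p$, the next interval is $(p,p+w)$. After the last phase, play the remaining rounds at the origin with uniform signs.

The kept positions increase. Let $k$ be the last of them. Every discarded position exceeds $k$.

Let $P$ be the pruning obtained by splitting the cubes $[0,2^{-i})^d$ for $0\le i<k$. Each kept batch is alone in its leaf, and all other inputs lie in the leaf $[0,2^{-k})^d$. Therefore
$$\sum_{Q\in P}\sqrt{\max(N_Q,1)}\le m\sqrt n+\sqrt T+2^dh_0\le3\sqrt T.$$

On the leaf of each kept batch, let $f$ be the sign of that batch's sum, and let $f=0$ elsewhere. The learner's expected loss is $0$. Each phase ends in a success with probability at least $1-1/e$. Hence
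$$\mathbb E\operatorname{Reg}_T(f)\ge\tfrac12(1-1/e)\,m\sqrt{n\log m}\gtrsim\rho_T\sqrt T.\qquad∎$$

## Appendix E. Proof of Theorem 4

Put $c=\alpha p-d>0$.

**Step 1: Inclusions and lower bound.** A continuous $f\in B_{p,q}^\alpha$ satisfies $\|f-\Pi_if\|_p\lesssim\|f\|_{B^\alpha_{p,q}}2^{-i\alpha}$ (DeVore and Popov, 1988). For $Q\in\mathcal D_j$, equivalence of norms on polynomials gives
$$E_Q\lesssim\sum_{i>j}2^{id/p}\|\Pi_if-\Pi_{i-1}f\|_{L^p(Q)}.$$
Minkowski's inequality then yields (10).

Taylor's formula gives $\mathscr C^\alpha(\lambda/C)\subset\mathscr B_p^\alpha(\lambda)$. This transfers Theorem 3(a), except at an integer critical exponent. In that case, use (18) with no blocking and a small constant $\epsilon$. For $Q\in\mathcal D_j$, level $i$ contributes $O\big(\epsilon\lambda2^{-i\alpha}\min\{1,2^{(i-j)(r+1)}\}\big)$ to $E_Q$. So $f\in\mathscr B_p^\alpha(\lambda)$, and the lower bound $\lambda\sqrt n\,\Lambda$ follows.

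**Step 2: Cases covered by the original learners.** Keep $\nu,R,j_0,j_1,J,V_j$ as in Appendix A, with $\bar{\mathcal R}$ in place of $\mathcal R$. Put $\delta=\lambda2^{-J\alpha}$, so that $n\delta\le\sqrt{V_J}\lesssim R$. The errors $E_Q\le1$ are nonincreasing along branches. By the assumption on $h$, they are at most $\delta$ at level $h$.

Let $p_Q$ be a best polynomial approximation on $Q$. Set $\theta_Q=p_Q$ at level $j_0$. For a deeper cell $Q'$ whose parent $Q$ has $E_Q>\delta$, set $\theta_{Q'}=p_{Q'}-p_Q$. Set all other coefficients to zero. The approximation error is at most $\delta$, and $\|\theta_{Q'}\|\le2E_Q$. Level $j_0$ costs $O(R)$, as before.

*Case $p\ge2$.* Jensen's inequality gives $\nu e_j\lesssim V_j$, so the levels $j\le J$ are handled as in Appendix A. For $j>J$,
$$\nu e_j\lesssim\nu\delta^{2-p}\lambda^p2^{-cj}=V_J2^{-c(j-J)},$$
and the term $\omega_{j-J}$ of (6) gives a total of $O(R)$.

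*Case $p<2$ and $\lambda^{d/2\alpha}\sqrt n\le R$.* Here $2^{j_0d}\ge\lambda^{d/\alpha}/2$. Hence $\nu e_j\lesssim\nu\lambda^p2^{-cj}\lesssim R^22^{-c(j-j_0)}$, and the term $\omega_{j-j_0}$ gives $O(R)$.

Since $p<2$ implies $d<2\alpha$, the only remaining case is
$$p<2,\qquad(\eta^2\lambda^2n)^{d/(2\alpha+d)}\le N:=2^{j_1d}\asymp\eta R.\tag{19}$$

**Step 3: The enlargement.** A *labelling* of a chaining tree assigns to its cells integers $k_Q\ge0$ that are nonincreasing along branches. Its *size* $|k|$ is their sum. Its support is a rooted subtree, so there are at most $C_1^m$ labellings of size $m$, for some $C_1=C_1(d)\ge2$. Choose a budget $\zeta\asymp\log T$ with $C_1^\zeta\lesssim T^{\varepsilon/2}$.

At each cell of level at most $h$, run additional copies of Algorithm 1 rooted at that cell. They are indexed by integers $|z|\le h+d$ and $0\le i\le h$, and by labellings with $|k|\le\zeta$. The root has step size $\eta$. Any other cell, of level $j$ and with parent $Q$, has step size $\eta4^{z+k_Q}\omega_{j-i}$.

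Mix their tests with weights proportional to $2^{-|z|-i}(2C_1)^{-|k|}$, and combine the cells by the recursion for $M_Q^\eta$ in (7). The enlarged $\mathcal A_\eta$ defends the average of this test and its original test. The total running time is $O(T^\varepsilon)$ per round.

**Step 4: Cutting the competitor into pieces.** Increase $\lambda$ until the inequality in (19) is an equality, and update $\delta$ accordingly. With $\gamma=\lambda2^{-j_1\alpha}$, we have
$$\eta^2\gamma^2n=N,\qquad\delta\le\gamma,\qquad n\delta\le\gamma\sqrt{nN}=N/\eta.$$

Use the labels $k_Q=\lceil\log_2\max(1,E_Q/\gamma)\rceil$, which vanish from level $h$ on. By (10), at most $\min\{2^{jd},N2^{-c(j-j_1)-lp}\}$ cells of level $j$ have $k_Q>l$. Summing over $l$, and using (10) again with $p<2$, we get
$$\sum_{Q\in\mathcal D_j}\Big(k_Q^2+\min(1,E_Q/\gamma)^2\Big)\lesssim\begin{cases}2^{jd}(1+j_1-j)^2&\text{if }j\le j_1,\\N2^{-c(j-j_1)}&\text{if }j>j_1.\end{cases}\tag{20}$$

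Split a cell $Q$ whenever $\kappa(Q):=\sum_{Q'\subseteq Q}k_{Q'}$ exceeds $\zeta$, and call the resulting leaves *pieces*. We show that $O(N/\zeta)$ cells are split.

Write $j'$ for the level of $Q'$, and let $\Phi(Q)=\sum_{Q'\subseteq Q}k_{Q'}^22^{c(j'-j_1)_+/2}$. By (20), $\Phi(\mathcal X)\lesssim N$. For $Q\in\mathcal D_j$, we also have $\sum_{Q'\subseteq Q}2^{-2d(j'-j_1)_+}\lesssim N2^{-jd}$.

Choose $\tau\in(0,\frac12]$ with $2d\tau/(1-\tau)\le c/2$. Hölder's inequality gives
$$\kappa(Q)\lesssim(N2^{-jd})^\tau\,\Phi(Q)^{1-\tau}.$$
Since $\sum_{Q\in\mathcal D_j}\Phi(Q)\le\Phi(\mathcal X)$, the number of split cells of level $j$ is at most
$$\min\Big\{2^{jd},\ C\frac N\zeta\Big(\frac{N2^{-jd}}\zeta\Big)^{\tau/(1-\tau)}\Big\}.$$
The sum over $j$ is $O(N/\zeta)$.

**Step 5: Regret in the remaining case.** In each piece, select the tree with these labels, with $i=j_1$ and with $2^z\in[\gamma,2\gamma)$. Use the comparator of Step 2, started at the root of the piece. Put $\Delta=1+|z|+j_1+\log(1+\eta^2n)$.

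By (5) and (11), the regret is $O((\eta-\mu)_+n)$ plus $O(1/\eta)$ times
$$\#\{\text{pieces}\}\,\Delta+\sum_Qk_Q+\sum_j\frac1{\omega_{j-j_1}}\sum_{Q\in\mathcal D_j}\min(1,E_Q/\gamma)^2+\eta^2\gamma^2n+\eta n\delta.$$
Here we used $\log(1+4^kx)\le k\log4+x$. By Step 4, all terms but the first are $O(N)$.

If there is one piece, the first term is $O(N+\log(1+\eta^2n))$. Otherwise there are $O(N/\zeta)$ pieces and $\Delta\lesssim\log T$, so it is $O(N)$. The regret is therefore $O(R+(\eta-\mu)_+n)$. This proves the first assertion of Theorem 1 for $\mathscr B_p^\alpha$. Its second assertion and Theorem 2(a) follow as before.

**Step 6: Theorem 2(b).** In Step 3 of Appendix C, define the refinements by splitting every cell with $E_Q>\epsilon_i$, as in Birman and Solomyak (1967). Use the polynomials $p_Q$ on the resulting cells. These refinements are nested and have depth at most $h$. The number of split cells is at most
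$$\sum_j\min\big\{2^{jd},(\lambda/\epsilon_i)^p2^{-cj}\big\}\lesssim(\lambda/\epsilon_i)^{d/\alpha}\lesssim\min\big\{n,(2^i\lambda)^{d/\alpha}\big\}.$$
The rest of that proof is unchanged. ∎
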